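\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title[Shell moves and alternating $\Xi$-moves]
{Shell moves and alternating $\Xi$-moves \\
for virtual links with any number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nakamura, Nakanishi, and Satoh characterized the writhe polynomial of a virtual knot by two local moves, the shell moves S1 and S2, and classified $2$-component virtual links up to these moves. We prove that S2 alone characterizes the writhe polynomial, and that so does a simpler move, the alternating $\Xi$-move. We then classify oriented virtual links with any number of components up to alternating $\Xi$-moves, up to shell moves, up to S2-moves, and up to $\Xi$-moves. We also determine which values the invariants take.
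\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

One way to understand an invariant of virtual knots is to find local moves which connect exactly the knots with the same value. Satoh and Taniguchi \cite{ST} did this for the odd writhe. Their move, the $\Xi$-move, exchanges the first and the third of three consecutive endpoints in a Gauss diagram. The odd writhe is refined by the $n$-writhes $J_n(K)$ $(n\ne0)$, which are collected in the writhe polynomial
$$W_K(t)=\sum_{n\ne0}J_n(K)(t^n-1)$$
of \cite{CG,Kau2,ST}. Nakamura, Nakanishi, and Satoh \cite{NNS} proved that $W_K(t)$ corresponds to a pair of moves, the shell moves S1 and S2. They also classified $2$-component virtual links up to shell moves, and Meilhan, Satoh, and Wada \cite{MSW} later classified them up to $\Xi$-moves. To our knowledge, neither classification was known for three or more components.

We call a $\Xi$-move {\it alternating}, or a {\it $\Xi_0$-move}, if the signs of its three endpoints alternate. All moves are defined in Section~\ref{sec2}, and Reidemeister moves are always allowed. Our first theorem shows that a single move is enough for the writhe polynomial. In particular, S1 can be dropped from \cite[Theorem~1.1]{NNS}.

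\begin{theorem}\label{thm11}
The following conditions on oriented virtual knots $K$ and $K'$ are equivalent.
\begin{itemize}
\item[{\rm (i)}] $W_K(t)=W_{K'}(t)$.
\item[{\rm (ii)}] $K$ and $K'$ are related by $\Xi_0$-moves.
\item[{\rm (iii)}] $K$ and $K'$ are related by {\rm S2}-moves.
\end{itemize}
\end{theorem}

Now let $L=K_1\cup\dots\cup K_\mu$ be an ordered and oriented virtual link, and put
$$\lambda_i(L)=\sum_{j\ne i}\bigl(\Lk(K_j,K_i)-\Lk(K_i,K_j)\bigr).$$
None of our moves changes the linking numbers. Hence, in the next four theorems, we let $L$ and $L'=K_1'\cup\dots\cup K_\mu'$ be links with $\mu\ge1$ arbitrary and
$$\lambda_i(L)=\lambda_i(L')=\lambda_i\qquad(1\le i\le\mu).$$
We use the $n$-writhes $J_n(K_i;L)$ $(n\ne0,\lambda_i)$ of Xu \cite{Xu} (see also \cite{KK}) and a linking class $F(L)$, which extends the one for two components in \cite{CG,NNS}. They are defined in Section~\ref{sec5}. The $\Xi_0$-move corresponds to precisely these invariants.

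\begin{theorem}\label{thm12}
The links $L$ and $L'$ are related by $\Xi_0$-moves if and only if
\begin{itemize}
\item[{\rm (i)}] $J_n(K_i;L)=J_n(K_i';L')$ for all $i$ and all $n\ne0,\lambda_i$, and
\item[{\rm (ii)}] $F(L)=F(L')$.
\end{itemize}
\end{theorem}

For a component with $\lambda_i\ne\pm1$, we put
$$s_i(L)=\begin{cases}J_1(K_i;L)&(\lambda_i=0),\\
J_1(K_i;L)+J_{\lambda_i+1}(K_i;L)&(|\lambda_i|\ge2).\end{cases}$$

\begin{theorem}\label{thm13}
The links $L$ and $L'$ are related by shell moves {\rm S1} and {\rm S2} if and only if
\begin{itemize}
\item[{\rm (i)}] $J_n(K_i;L)=J_n(K_i';L')$ for all $i$ and all $n\ne0,1,\lambda_i,\lambda_i+1$,
\item[{\rm (ii)}] $F(L)=F(L')$, and
\item[{\rm (iii)}] $\sum_i s_i(L)=\sum_i s_i(L')$ in the case that no $\lambda_i$ is $\pm1$.
\end{itemize}
\end{theorem}

If every $\lambda_i$ is zero, then (iii) follows from (i) and (ii) by Theorem~\ref{thm71}. Thus the case $\mu=2$ gives Theorems~1.2--1.4 of \cite{NNS}, where $(\lambda_1,\lambda_2)=(-\lambda,\lambda)$. For links, S1 can no longer be dropped, and the next theorem says exactly what it contributes.

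\begin{theorem}\label{thm14}
The links $L$ and $L'$ are related by {\rm S2}-moves if and only if they satisfy {\rm (i)} and {\rm (ii)} of Theorem~{\rm\ref{thm13}} and $s_i(L)=s_i(L')$ for every $i$ with $\lambda_i\ne\pm1$.
\end{theorem}

Our method also extends the classifications in \cite{ST,MSW} to all $\mu$. Here $\overline F(L)$ is the reduction of $F(L)$ modulo $t^2-1$.

\begin{theorem}\label{thm15}
The links $L$ and $L'$ are related by $\Xi$-moves if and only if
\begin{itemize}
\item[{\rm (i)}] $\sum_{n:{\rm odd}}J_n(K_i;L)=\sum_{n:{\rm odd}}J_n(K_i';L')$ for every $i$ with $\lambda_i$ even, and
\item[{\rm (ii)}] $\overline F(L)=\overline F(L')$.
\end{itemize}
\end{theorem}

The proofs do not use the standard forms of \cite{NNS,MSW}. In Section~\ref{sec2} we define the moves, derive the $\Xi_0$-move from S2, and prove a commutation lemma. Sections~\ref{sec3} and \ref{sec4} classify Gauss diagrams with base points up to $\Xi_0$-moves. In Section~\ref{sec5} we remove the base points and obtain Theorem~\ref{thm12}. The other four theorems are proved in Section~\ref{sec6}. Section~\ref{sec7} shows that one congruence is the only relation among the invariants.

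\section{Shell moves and alternating $\Xi$-moves}\label{sec2}

We consider Gauss diagrams on oriented circles $C_1,\dots,C_\mu$. Each chord has a sign, and is oriented from its {\it tail} to its {\it head}. A chord of sign $\e$ has a tail of sign $-\e$ and a head of sign $\e$. The sign of an endpoint $x$ is denoted by $\sigma(x)$, and the other endpoint of the same chord by $x^*$. The linking number $\Lk(K_i,K_j)$ is the sum of the signs of the chords from $C_i$ to $C_j$. Hence $\lambda_i$ is the sum of the signs of the endpoints on $C_i$, and $\sum_i\lambda_i=0$.

A {\it word} is a sequence of consecutive endpoints, called its {\it letters}, read along the orientation of a circle. It is {\it balanced} if the signs of its letters add up to zero.

Virtual links are Gauss diagrams modulo the following Reidemeister moves \cite{GPV,Kau1}. An R1-move adds or deletes a chord with adjacent endpoints. An R2-move adds or deletes two chords of opposite signs with adjacent tails and adjacent heads, in either order. We call such chords an {\it R2-pair}. An R3-move is the replacement
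\begin{equation}\label{eqR3}
(u_{12}u_{13},\ v_{12}u_{23},\ v_{13}v_{23})\longleftrightarrow
(u_{13}u_{12},\ u_{23}v_{12},\ v_{23}v_{13})
\end{equation}
of three words, where $u_{ij}$ and $v_{ij}$ are the tail and head of a positive chord $\gamma_{ij}$. The other versions of R3 are local consequences of these moves \cite{Pol}.

For an endpoint $x$ and $\delta=\pm1$, let $x[\delta]$ denote the word $axa^*$, where $a$ and $a^*$ are the endpoints of a new chord of sign $\delta$. Here $a$ is the tail if $\sigma(x)=1$, and the head if $\sigma(x)=-1$. Thus $\sigma(a)=-\delta\sigma(x)$. The new chord is a {\it shell} around $x$. In this notation the moves of \cite{NNS} and \cite{ST} read as follows.

\begin{definition}\label{def21}
\begin{itemize}
\item[(i)] An {\it {\rm S1}-move} is the replacement $(x[\delta],\,x^*)\leftrightarrow(x,\,x^*[\delta])$.
\item[(ii)] An {\it {\rm S2}-move} is the replacement $xy\leftrightarrow y[-\delta]\,x[\delta]$, where $x$ and $y$ belong to different chords and $\delta=\sigma(x)\sigma(y)$.
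\item[(iii)] A {\it $\Xi$-move} is the replacement $xyz\leftrightarrow zyx$. It is a {\it $\Xi_0$-move} if $\sigma(x)=-\sigma(y)=\sigma(z)$.
\end{itemize}
We write $G\approx G'$ if $G$ and $G'$ are related by Reidemeister moves and $\Xi_0$-moves.
\end{definition}

In a $\Xi_0$-move we have $z\ne x^*$. If $y=x^*$ or $y=z^*$, then the move is a composite of two R1-moves. So we may and do assume that a $\Xi_0$-move involves three different chords.

\begin{proposition}\label{prop22}
Every $\Xi_0$-move is realized by Reidemeister moves and {\rm S2}-moves.
\end{proposition}

\begin{proof}
Consider Gauss diagrams on four oriented intervals $I_0,\dots,I_3$ modulo Reidemeister moves and S2-moves. They form a monoid under concatenation. Let $x$, $y$, and $z$ be diagrams with one chord, joining $I_0$ to $I_1$, $I_2$, and $I_3$, respectively. The orientations of the chords are arbitrary, but their endpoints on $I_0$ have a common sign. A bar indicates that the sign of the chord is reversed, and $[\delta]$ that a shell is added on $I_0$. By R2-moves, $\bar x$, $\bar y$, and $\bar z$ are the inverses of $x$, $y$, and $z$. By S2-moves on $I_0$, we have
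$$\bar zx=x[1]\,\bar z[-1],\quad \bar yz=z[1]\,\bar y[-1],\quad
\bar yx=x[1]\,\bar y[-1],\quad zx=x[-1]\,z[1].$$
Moreover $z[1]\,\bar z[-1]=1$, because an S2-move turns this diagram into an R2-pair. Since $zx$ is invertible, the fourth equation shows that $z[1]$ has a left inverse as well. Hence $\bar z[-1]\,z[1]=1$, and
$$\bar zx\,\bar yz=x[1]\,\bar z[-1]\,z[1]\,\bar y[-1]=x[1]\,\bar y[-1]=\bar yx.$$
Multiplying by $z$ on the left, we obtain $x\bar yz=z\bar yx$. Any $\Xi_0$-move is obtained from this identity by taking for $I_0$ an arc around its three endpoints, and for $I_1,I_2,I_3$ small arcs around the other endpoints of its chords.
\end{proof}

\begin{lemma}\label{lem23}
Let $xy$ be a word with $y\ne x^*$. Reidemeister moves can replace $xy$ by $yx$ while adding two chords whose endpoints lie in small arcs around $x^*$ and $y^*$. The modification of these arcs depends only on the signs of $x$ and $y$ and on whether they are heads or tails.
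\end{lemma}

\begin{proof}
Draw the two chords as the crossings of a horizontal strand with two vertical strands. Push the vertical strands across each other by an R2-move above the horizontal strand, choosing the overstrand so that the three strands lie in three different layers. Then an R3-move takes the lower of the new crossings below the horizontal strand. This strand now meets the vertical strands in the opposite order.
\end{proof}

\begin{lemma}\label{lem24}
Let $G$ contain a word $VW$ such that $V$ and $W$ are balanced and no two letters of $VW$ belong to the same chord. If $G'$ is obtained by replacing $VW$ by $WV$, then $G\approx G'$.
\end{lemma}

\begin{proof}
Suppose first that the signs in both $V$ and $W$ are $+,-,\dots,+,-$. Two $\Xi_0$-moves $xyzw\to zyxw\to zwxy$ exchange adjacent pairs of letters (cf.~\cite[Lemma~3.1]{MSW}), and repeating this gives the claim.

In general we use induction on the number of transpositions of adjacent letters, inside $V$ or inside $W$, which are needed to reach the first case. Apply Lemma~\ref{lem23} to the first of these transpositions in both $G$ and $G'$. The new endpoints lie outside $VW$ and $WV$, and are placed identically in the two diagrams. Hence the resulting diagrams again differ by an exchange of two balanced words as in the statement, and the induction hypothesis applies.
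\end{proof}

\section{Based Gauss diagrams (geometric part)}\label{sec3}

A {\it based Gauss diagram} is a Gauss diagram with a base point on each circle and a vector $k=(k_1,\dots,k_\mu)\in\Z^\mu$. Moves on based diagrams take place away from the base points and keep $k$ fixed. The results of Section~\ref{sec2} are local, so they remain true for based diagrams.

We read $C_i$ starting from its base point. The {\it height} of a point of $C_i$ other than an endpoint is $k_i$ plus the sum of the signs of the preceding endpoints. It starts at $k_i$ and ends at $k_i+\lambda_i$. This is the integer labeling used in \cite{CG,Kau2}. The {\it level} $\ell(x)$ of an endpoint $x$ is the smaller of the heights just before and just after $x$.

\begin{definition}\label{def31}
A chord from $C_i$ to $C_j$ with $i\ne j$ has {\it type} $ij$. A self-chord on $C_i$ has {\it type} $i+$ if its tail precedes its head, and {\it type} $i-$ otherwise. For a chord $\gamma$ of type $\kappa$ with tail $u$ and head $v$, the {\it label} of $\gamma$ is $[\kappa;\ell(u),\ell(v)]$, and we put
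$$\ind(\gamma)=\ell(v)-\ell(u).$$
\end{definition}

For either sign of $\gamma$, the integer $\ind(\gamma)$ is the height just before $v$ minus the height just after $u$.

\begin{lemma}\label{lem32}
The following hold for based diagrams.
\begin{itemize}
\item[{\rm (i)}] The chord of an {\rm R1}-move has $\ind=0$, and the two chords of an {\rm R2}-pair have the same label. These moves change no other label.
\item[{\rm (ii)}] Let $a_1+2$, $a_2+1$, $a_3$ be the heights just before the three words in \eqref{eqR3}. The pairs of levels of $\gamma_{12},\gamma_{13},\gamma_{23}$ are
$$(a_1+1,a_2+1),\ (a_1,a_3),\ (a_2+1,a_3+1)$$
on the left side, and
$$(a_1,a_2),\ (a_1+1,a_3+1),\ (a_2,a_3)$$
on the right side. The types and the other labels do not change.
\item[{\rm (iii)}] A $\Xi$-move changes each level by an even number. A $\Xi_0$-move changes no label.
\item[{\rm (iv)}] A shell around $x\in C_i$ has $\ind=1$. Its type is $i+$ if $\sigma(x)=1$, and $i-$ otherwise. Adding a shell of sign $\delta$ changes $\ell(x)$ by $-\delta\sigma(x)$ and keeps all other levels.
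\item[{\rm (v)}] An {\rm S1}- or {\rm S2}-move preserves the type and $\ind$ of every chord except the shells which it moves, adds, or deletes.
\end{itemize}
\end{lemma}

\begin{proof}
Two adjacent endpoints of opposite signs have the same level, which gives (i). Parts (ii) and (iv) are read off from the definitions. The move $xyz\to zyx$ changes the levels of $x$, $y$, $z$ by $\sigma(y)+\sigma(z)$, $\sigma(z)-\sigma(x)$, $-\sigma(x)-\sigma(y)$, which gives (iii).

By (iv), a shell of sign $\delta$ around either endpoint of a chord of sign $\e$ changes its $\ind$ by $-\delta\e$. This gives (v) for S1. In an S2-move, the exchange alters $\ell(x)$ by $\sigma(y)$ and $\ell(y)$ by $-\sigma(x)$, and the two shells restore these levels.
\end{proof}

The next proposition is the main geometric step. It is analogous to the fact that Euler trails in a directed graph are related by exchanges of subtrails (cf.~\cite{Pev}).

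\begin{proposition}\label{prop33}
Let $G$ and $G'$ be based diagrams with the same $k$. If there is a bijection between their chords which preserves signs and labels, then $G\approx G'$.
\end{proposition}

\begin{proof}
We identify the chords by the bijection. The diagrams then differ only in the orders of the endpoints on the circles. Treating one circle at a time, we may assume that they differ on a single circle $C_i$. We measure heights on $C_i$ relative to $k_i$.

Let $x_1\cdots x_n$ and $x_{\pi(1)}\cdots x_{\pi(n)}$ be the words of $G$ and $G'$ on $C_i$. Let $h_r$ be the height just after $x_r$ in $G$, and put $h_0=0$. The sign and level of $x_r$ determine the heights on both of its sides, so they are $h_{r-1}$ and $h_r$ in $G'$ as well. Therefore
\begin{equation}\label{eqh}
h_{\pi(1)-1}=0,\qquad h_{\pi(r)}=h_{\pi(r+1)-1}\ \ (r<n),\qquad h_{\pi(n)}=h_n.
\end{equation}

Just after each $x_r$ in $G$, insert a word $\overline T_rT_r$ by $|h_r|$ R2-moves. Here $T_r$ consists of $|h_r|$ tails with the sign of $h_r$, and $\overline T_r$ consists of $|h_r|$ tails with the opposite sign. We place the heads of all these R2-pairs at the end of $C_i$, so that they form a word $B$ with alternating signs. The word on $C_i$ becomes
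$$X_1\cdots X_n\,T_nB,\qquad X_r=T_{r-1}\,x_r\,\overline T_r,$$
where $T_0$ is empty. Each $X_r$ is balanced. By Lemma~\ref{lem24}, we can exchange adjacent blocks $X_r$ and $X_s$ unless $x_s=x_r^*$. The two endpoints of a self-chord appear in the same order in $G$ and $G'$, because its type is the same. Hence sorting by adjacent transpositions never requires such an exchange, and we reach
$$X_{\pi(1)}\cdots X_{\pi(n)}\,T_nB.$$

By \eqref{eqh}, this word begins with $x_{\pi(1)}$, and each $x_{\pi(r)}$ is followed by a word $\overline T_pT_q$ with $h_p=h_q$. Pair the letters of $\overline T_pT_q$ from the middle outward. The heads corresponding to each pair are a positive and a negative letter of $B$. Since $B$ alternates, $\Xi_0$-moves permute its positive letters arbitrarily. So we can make the two heads of every pair adjacent. Then R2-moves delete all the added chords, leaving $G'$.
\end{proof}

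\section{Based Gauss diagrams (algebraic part)}\label{sec4}

For a based diagram $G$ and a type $\kappa$, put
$$F_\kappa(G)=\sum_{\gamma\text{ of type }\kappa}\e(\gamma)\,t^{\ind(\gamma)}\in\Z[t,t^{-1}],$$
where $\e(\gamma)$ is the sign of $\gamma$. The value of $F_{ij}(G)$ at $t=1$ is $\Lk(K_i,K_j)$, so these polynomials determine $\lambda=(\lambda_1,\dots,\lambda_\mu)$.

\begin{lemma}\label{lem41}
Every based diagram satisfies
$$\sum_\kappa\frac{dF_\kappa(G)}{dt}\Big|_{t=1}=k\cdot\lambda+\sum_{i=1}^\mu\binom{\lambda_i}{2}.$$
\end{lemma}

\begin{proof}
The left side is the sum of $\sigma(x)\ell(x)$ over all endpoints $x$. If the height goes from $h$ to $h'$ at $x$, then $\sigma(x)\ell(x)=\binom{h'}2-\binom h2$. Hence $C_i$ contributes $\binom{k_i+\lambda_i}2-\binom{k_i}2=k_i\lambda_i+\binom{\lambda_i}2$.
\end{proof}

Let $A$ be the free abelian group on all labels, and let $c(G)\in A$ be the sum of the labels of the chords of $G$ multiplied by their signs. This is the kind of $2$-chain used for biquandle cocycle invariants (cf.~\cite{CES}).

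We will often use the following observation. An R2-move changes neither $c(G)$ nor the polynomials $F_\kappa(G)$. By inserting nested R2-pairs, we can create a point of any prescribed height at any place of a circle. In particular, we can add an R2-pair with any prescribed label.

\begin{theorem}\label{thm42}
Let $G$ and $G'$ be based diagrams with the same $k$. Then $G\approx G'$ if and only if $F_{ij}(G)=F_{ij}(G')$ for all $i\ne j$ and $F_{i\pm}(G)-F_{i\pm}(G')$ is a constant for all $i$ and both signs.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem32}. Conversely, assume that they hold. After R1-moves we have $F_\kappa(G)=F_\kappa(G')$ for all $\kappa$.

Let $N\subset A$ be the set of elements $\nu$ such that, for every based diagram $H$, Reidemeister moves can change $c(H)$ both to $c(H)+\nu$ and to $c(H)-\nu$. It is a subgroup. Let $E$ be the free abelian group on the pairs $(i,a)$ with $1\le i\le\mu$ and $a\in\Z$. For a type $\kappa$ of chords from $C_i$ to $C_j$, possibly with $i=j$, put
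$$\partial[\kappa;a,b]=(j,b)-(i,a).$$
This defines a homomorphism $\partial\colon A\to E$. Let $\tau$ be the automorphism of $A$ and of $E$ which raises all levels by one. It commutes with $\partial$. Finally, define $\varphi\colon E\to A$ by
$$\varphi(j,b)=(\tau-1)[\kappa_j;0,b],$$
where $\kappa_1$ is the type $1+$ and $\kappa_j$ is the type $1j$ for $j\ne1$.

\smallskip
{\it Step $1$. We have $(\tau-1)z\equiv\varphi(\partial z)\pmod N$ for all $z\in A$.}

It suffices to take $z=[\kappa;a,b]$, where $\kappa$ goes from $C_i$ to $C_j$. In a based diagram $H$, choose points $p_2\in C_i$ and $p_3\in C_j$ such that a chord from $p_2$ to $p_3$ has type $\kappa$. Choose $p_1\in C_1$ preceding those of $p_2,p_3$ which lie on $C_1$. By R2-moves we may assume that the heights at $p_1,p_2,p_3$ are $2$, $a+1$, $b$. Three more R2-moves insert at these points either side of \eqref{eqR3} followed by its inverse. Now perform the R3-move. By Lemma~\ref{lem32}(ii), it changes $c(H)$ by
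$$\pm(\tau-1)\bigl([\kappa_i;0,a]+[\kappa;a,b]-[\kappa_j;0,b]\bigr)
=\pm\bigl((\tau-1)z-\varphi(\partial z)\bigr),$$
and the two sides of \eqref{eqR3} give the two signs.

\smallskip
{\it Step $2$. We may assume that $c(G)=c(G')$.}

Since the polynomials $F_\kappa$ agree, we have $c(G)-c(G')=(\tau-1)z$ for some $z\in A$. The coefficient of $(i,a)$ in $\partial c(G)$ is the number of times the height on $C_i$ rises from $a$ to $a+1$, minus the number of times it falls from $a+1$ to $a$. This depends only on $k_i$ and $k_i+\lambda_i$. Hence $\partial c(G)=\partial c(G')$, that is, $(\tau-1)\partial z=0$. As $\tau-1$ is injective on $E$, we get $\partial z=0$. By Step 1, $c(G)-c(G')$ belongs to $N$.

\smallskip
{\it Step $3$. If $c(G)=c(G')$, then $G\approx G'$.}

Choose $M$ such that all heights in $G$ and $G'$ lie in $[-M,M]$. At the beginning of each circle, insert by R1-moves a word along which the height stays in $[-M,M]$ and runs twice through this whole range. We use the same words in $G$ and $G'$, so $c(G)=c(G')$ still holds. Now any label with levels in $[-M,M-1]$ is the label of an R2-pair which can be added by a single R2-move, without disturbing the other labels. For each label, the number of positive chords minus the number of negative chords is the same in $G$ and $G'$. Adding R2-pairs to the diagram with fewer chords of that label, we make both numbers agree. Then Proposition~\ref{prop33} gives $G\approx G'$.
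\end{proof}

\begin{remark}\label{rem43}
For $k=0$, Theorem~\ref{thm42} classifies virtual string links up to $\Xi_0$-moves. For $\mu=1$, its invariants are, up to conventions, the two writhe polynomials of a long virtual knot (see \cite{NNSW}).
\end{remark}

\section{Classification up to alternating $\Xi$-moves}\label{sec5}

Let $G$ be a Gauss diagram of $L$. For a self-chord $\gamma$ on $C_i$, let $\Ind(\gamma)$ be the sum of the signs of all endpoints in the open arc of $C_i$ from the tail of $\gamma$ to its head. Let $J^i_n(G)$ be the sum of the signs of the self-chords on $C_i$ with $\Ind=n$. If $G$ is based, then $\Ind=\ind$ for type $i+$, and $\Ind=\ind+\lambda_i$ for type $i-$. Hence
\begin{equation}\label{eqJ}
\sum_{n\in\Z}J^i_n(G)\,t^n=F_{i+}(G)+t^{\lambda_i}F_{i-}(G).
\end{equation}

Put $d_{ij}=\gcd(\lambda_i,\lambda_j)\ge0$ and $\Lambda_d=\Z[t,t^{-1}]/(t^d-1)$. The ideal $(t^{d_{ij}}-1)$ is generated by $t^{\lambda_i}-1$ and $t^{\lambda_j}-1$. We let $r\in\Z^\mu$ act on $\prod_{i\ne j}\Lambda_{d_{ij}}$ by
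$$(f_{ij})\longmapsto(t^{r_j-r_i}f_{ij}),$$
and denote the orbit of $(f_{ij})$ by $[f_{ij}]$.

\begin{definition}\label{def51}
Let $G$ be a based diagram of $L$. The {\it $n$-writhe of $K_i$ in $L$} is $J_n(K_i;L)=J^i_n(G)$ for $n\ne0,\lambda_i$. The {\it linking class} of $L$ is $F(L)=[F_{ij}(G)]$. Its image in $\bigl(\prod_{i\ne j}\Lambda_{\gcd(2,d_{ij})}\bigr)/\Z^\mu$ is denoted by $\overline F(L)$.
\end{definition}

For $\mu=1$, we have $J_n(K;K)=J_n(K)$ and the linking class is trivial. For $\mu=2$, these are the invariants of \cite[Section~5]{NNS}.

\begin{lemma}\label{lem52}
The $n$-writhes and the linking class are well defined, and are preserved by $\Xi_0$-moves.
\end{lemma}

\begin{proof}
Adding $r$ to $k$ multiplies $F_{ij}$ by $t^{r_j-r_i}$. Next, move the base point of $C_i$ forward past the first endpoint $x$, and add $\sigma(x)$ to $k_i$. This adds $\lambda_i$ to $\ell(x)$ and keeps all other levels. Thus $[F_{ij}(G)]$, like $J^i_n(G)$, depends neither on $k$ nor on the base points. For any given move we can therefore put the base points away from it. The claim now follows from Lemma~\ref{lem32}(i)--(iii) and \eqref{eqJ}.
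\end{proof}

Let $e_1,\dots,e_\mu$ be the standard basis of $\Z^\mu$.

\begin{lemma}\label{lem53}
Let $g\in\Z[t,t^{-1}]$. By {\rm R2}-moves and changes of the base points and of $k$, we can perform either of the following operations on a based diagram, keeping all the polynomials $F_\kappa$ which are not mentioned.
\begin{itemize}
\item[{\rm (A)}] For $i\ne j$ and $m\in\{i,j\}$, add $g(1)e_m$ to $k$ and $(t^{\lambda_m}-1)g$ to $F_{ij}$.
\item[{\rm (B)}] Add $g(1)e_i$ to $k$, $-g$ to $F_{i-}$, and $t^{\lambda_i}g$ to $F_{i+}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $g=\e t^n$ with $\e=\pm1$. Add an R2-pair which has two endpoints at the very beginning of $C_m$, where $m=i$ in (B). We arrange that the first endpoint $x$ has sign $\e$. As observed in Section~\ref{sec4}, the chord $\gamma$ containing $x$ can be given any value of $\ind$. Move the base point past $x$ and add $\e$ to $k_m$, so that only $\ell(x)$ changes, by $\lambda_m$.

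For (A) with $m=j$, let $\gamma$ have type $ij$ and $\ind=n$. Its sign is $\e$, and its $\ind$ becomes $n+\lambda_j$. For (A) with $m=i$, let $\gamma$ have type $ij$ and $\ind=n+\lambda_i$. Its sign is $-\e$, and its $\ind$ becomes $n$. For (B), let $\gamma$ have type $i-$ and $\ind=n$. Its sign is $\e$, and it becomes a chord of type $i+$ with $\ind=n+\lambda_i$.
\end{proof}

\begin{lemma}\label{lem54}
If $\lambda\ne0$, then the group $\{v\in\Z^\mu\mid v\cdot\lambda=0\}$ is generated by the vectors $w_{ij}=(\lambda_je_i-\lambda_ie_j)/d_{ij}$ with $i\ne j$ and $d_{ij}\ne0$.
\end{lemma}

\begin{proof}
Let $v\cdot\lambda=0$, and let $I$ be the ideal of integers $q$ such that $qv$ is an integral combination of the $w_{ij}$. Given a prime $p$, choose $i$ such that $\lambda_i\ne0$ has the least $p$-adic valuation. Then $q=\prod_{j\ne i}(\lambda_i/d_{ij})$ is prime to $p$. By adding multiples of the $w_{ij}$ to $qv$, we can cancel all its coordinates except the $i$th. The result is orthogonal to $\lambda$, so it is zero. Thus $q\in I$. Since $I$ lies in no $p\Z$, we have $I=\Z$.
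\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm12}}]
The conditions are necessary by Lemma~\ref{lem52}. Suppose that they hold, and take based diagrams $G$ and $G'$ of $L$ and $L'$, with vectors $k$ and $k'$.

By R1-moves we can adjust $J^i_0(G)$ and $J^i_{\lambda_i}(G)$, so we may assume that $J^i_n(G)=J^i_n(G')$ for all $i$ and $n$. Since $F(L)=F(L')$, we can choose $k$ such that $F_{ij}(G)\equiv F_{ij}(G')$ modulo $(t^{\lambda_i}-1,t^{\lambda_j}-1)$ for all $i\ne j$. By (A) we make $F_{ij}(G)=F_{ij}(G')$. By (B) we make $F_{i-}(G)=F_{i-}(G')$. These operations preserve \eqref{eqJ}, so $F_{i+}(G)=F_{i+}(G')$ holds as well. Lemma~\ref{lem41} now gives
$$(k-k')\cdot\lambda=0.$$

It remains to change $k$ to $k'$ while keeping every $F_\kappa$, except possibly for the constant terms of the $F_{i\pm}$. If $\lambda=0$, we use (B) with $g=\pm1$. Otherwise, by Lemma~\ref{lem54}, it is enough to add $\pm w_{ij}$ to $k$. For this we apply (A) twice, with
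$$(m,g)=\Bigl(i,\ \pm\frac{t^{\lambda_j}-1}{t^{d_{ij}}-1}\Bigr)
\quad\text{and}\quad
(m,g)=\Bigl(j,\ \mp\frac{t^{\lambda_i}-1}{t^{d_{ij}}-1}\Bigr).$$
The two changes of $F_{ij}$ cancel, and $k$ changes by $\pm w_{ij}$. Finally, Theorem~\ref{thm42} gives $G\approx G'$.
\end{proof}

\section{Classification up to shell moves and $\Xi$-moves}\label{sec6}

\begin{lemma}\label{lem61}
Let $\e=\pm1$. We can add $\e t$ to $F_{i+}$ and $-\e t$ to $F_{j-}$, keeping $k$ and the other polynomials $F_\kappa$,
\begin{itemize}
\item[{\rm (i)}] by {\rm R2}-moves and an {\rm S2}-move, if $i=j$, and
\item[{\rm (ii)}] by {\rm R2}-moves and an {\rm S1}-move, for any $i$ and $j$.
\end{itemize}
This adds $\e$ to $J^i_1(G)$ and $-\e$ to $J^j_{\lambda_j+1}(G)$.
\end{lemma}

\begin{proof}
(i) Add an R2-pair whose tails form a word $xy$ on $C_i$ with $\sigma(y)=\e$. An S2-move replaces it by $y[1]\,x[-1]$. The claim follows from Lemma~\ref{lem32}(iv) and (v).

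(ii) By an R2-move, create a chord with a positive endpoint $x$ on $C_i$ and a negative endpoint $x^*$ on $C_j$. By another R2-move, surround $x^*$ by two shells, the inner one of sign $\e$. Move the inner shell to $x$ by an S1-move, and use Lemma~\ref{lem32}(iv) and (v) again.

The last assertion follows from \eqref{eqJ}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm14}}]
A shell on $C_i$ has $\Ind\in\{1,\lambda_i+1\}$, and an S2-move adds or deletes two shells of opposite signs on one circle. Hence the conditions are necessary by Lemma~\ref{lem32}(v).

Suppose that they hold. We use Lemma~\ref{lem61}(i) on each component of $L$ to obtain condition (i) of Theorem~\ref{thm12}. If $\lambda_i=0$, it holds already, since $s_i=J_1$. If $|\lambda_i|\ge2$, we make the values of $J_1$ equal, and then those of $J_{\lambda_i+1}$ are equal because $s_i(L)=s_i(L')$. If $\lambda_i=\pm1$, exactly one of $1$ and $\lambda_i+1$ lies outside $\{0,\lambda_i\}$, and we make the corresponding writhes equal. The conclusion follows from Theorem~\ref{thm12} and Proposition~\ref{prop22}.
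\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm11}}]
The polynomial $W_K(t)$ and the family $\{J_n(K)\}_{n\ne0}$ determine each other. For a knot we have $\lambda_1=0$ and $s_1=J_1$. Thus the theorem is the case $\mu=1$ of Theorems~\ref{thm12} and \ref{thm14}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm13}}]
An S1-move replaces a shell by one of the same sign. Hence the conditions are necessary by Lemma~\ref{lem32}(v) and Theorem~\ref{thm14}.

Conversely, for $i\ne j$, Lemma~\ref{lem61}(ii) adds $\pm1$ to $s_i$ and $\mp1$ to $s_j$, whenever these are defined. If some $\lambda_j$ is $\pm1$, we can thus change every defined $s_i$ arbitrarily. Otherwise we can make any change which preserves $\sum_is_i$. In both cases we reach the conditions of Theorem~\ref{thm14}.
\end{proof}

\begin{remark}\label{rem62}
For $\mu\ge2$, Lemma~\ref{lem61}(ii) turns the trivial link into a link with $s_1=1$ and $s_2=-1$. This link is trivial up to shell moves, but not up to S2-moves.
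\end{remark}

We turn to $\Xi$-moves. For a based diagram $G$, let $o_i(G)$ be the sum of the signs of the self-chords on $C_i$ with odd $\ind$. If $\lambda_i$ is even, then $o_i(G)=\sum_{n:{\rm odd}}J_n(K_i;L)$.

\begin{lemma}\label{lem63}
Let $G$ and $G'$ be based diagrams with the same $k$. Suppose that $o_i(G)=o_i(G')$ for all $i$, and $F_{ij}(G)\equiv F_{ij}(G')\pmod{t^2-1}$ for all $i\ne j$. Then $G$ and $G'$ are related by Reidemeister moves and $\Xi$-moves.
\end{lemma}

\begin{proof}
By R2-moves, create a positive endpoint on $C_i$ surrounded by two shells, the inner one of sign $\e$. The $\Xi$-move exchanging the endpoints of the inner shell changes its type from $i+$ to $i-$. Modulo $t^2-1$, its only effect is to transfer $\e t$ from $F_{i+}$ to $F_{i-}$, by Lemma~\ref{lem32}(iii). Using this and R1-moves, we may assume that
$$F_\kappa(G')-F_\kappa(G)=(t^2-1)g_\kappa$$
for all $\kappa$, with $g_\kappa\in\Z[t,t^{-1}]$. Lemma~\ref{lem41} gives $\sum_\kappa g_\kappa(1)=0$. By Theorem~\ref{thm42}, it is therefore enough to add $(t^2-1)t^n$ to $F_\kappa$ and $-(t^2-1)t^{n'}$ to $F_{\kappa'}$, for arbitrary $\kappa,\kappa',n,n'$.

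Any two types are connected by a chain of types in which consecutive ones meet a common circle. So we may assume that $\kappa$ and $\kappa'$ both meet $C_i$. By R2-moves, create on $C_i$ a word $xyz$ of positive endpoints of three different chords. The chords of $x$ and $z$ are taken of types $\kappa$ and $\kappa'$, with any prescribed values of $\ind$. The $\Xi$-move $xyz\to zyx$ raises $\ell(x)$ by two, lowers $\ell(z)$ by two, and keeps $\ell(y)$. If $x$ is a head, its chord is positive and we let its $\ind$ go from $n$ to $n+2$. If $x$ is a tail, its chord is negative and we let its $\ind$ go from $n+2$ to $n$. In both cases $(t^2-1)t^n$ is added to $F_\kappa$. In the same way $-(t^2-1)t^{n'}$ is added to $F_{\kappa'}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm15}}]
The conditions are necessary by Lemma~\ref{lem32}(iii). Suppose that they hold, and take based diagrams $G$ and $G'$ with vectors $k$ and $k'$. By choosing $k$ and using (A), we obtain $F_{ij}(G)\equiv F_{ij}(G')\pmod{t^2-1}$ for all $i\ne j$. If $\lambda_i$ is even, then $o_i(G)=o_i(G')$ by assumption. If $\lambda_i$ is odd, we achieve this by (B), since $g=\pm1$ changes $o_i$ by $\pm1$. Lemma~\ref{lem41}, read modulo $2$, shows that $(k-k')\cdot\lambda$ is even.

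The number of odd $\lambda_i$ is even. Hence $k-k'$ is an integral combination of the vectors $e_i$ with $\lambda_i$ even and the vectors $e_i\pm e_j$ with $i\ne j$ and $\lambda_i,\lambda_j$ odd. We add $e_i$ to $k$ by (B) with $g=1$. We add $e_i+e_j$ by (A) with $(m,g)=(i,1)$ and $(j,t)$, and $e_i-e_j$ by (A) with $(m,g)=(i,1)$ and $(j,-1)$. The opposite vectors are added by changing the signs of $g$. These operations preserve all $o_i$, and all $F_{ij}$ modulo $t^2-1$. So we may assume that $k=k'$, and Lemma~\ref{lem63} applies.
\end{proof}

\section{A relation among invariants}\label{sec7}

We finally determine the values of the invariants in Theorem~\ref{thm12}, and hence of those in Theorems~\ref{thm13}--\ref{thm15}. The cases $\mu=1$ and $\mu=2$ are in \cite{ST} and \cite[Section~6]{NNS}.

\begin{theorem}\label{thm71}
Let $f_{ij}\in\Z[t,t^{-1}]$ $(1\le i\ne j\le\mu)$, and put
$$\lambda_i=\sum_{j\ne i}\bigl(f_{ji}(1)-f_{ij}(1)\bigr),\qquad d=\gcd(\lambda_1,\dots,\lambda_\mu).$$
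Let $a_{i,n}$ $(1\le i\le\mu,\ n\ne0,\lambda_i)$ be integers, almost all zero. There is a virtual link $L$ with $\lambda_i(L)=\lambda_i$, $J_n(K_i;L)=a_{i,n}$, and $F(L)=[f_{ij}]$ if and only if
\begin{equation}\label{eqrel}
\sum_{i}\sum_{n\ne0,\lambda_i}n\,a_{i,n}+\sum_{i\ne j}f_{ij}'(1)\equiv0\pmod d.
\end{equation}
For $d=0$, the congruence means equality.
\end{theorem}

\begin{proof}
Since $\sum_i\lambda_i=0$, the number $\sum_i\binom{\lambda_i}2=-\sum_{i<j}\lambda_i\lambda_j$ is divisible by $d$.

Suppose that $L$ exists. By choosing $k$ and using (A), we find a based diagram $G$ of $L$ with $F_{ij}(G)=f_{ij}$. By \eqref{eqJ}, the left side of \eqref{eqrel} is congruent modulo $d$ to the left side in Lemma~\ref{lem41}. Hence it is divisible by $d$.

Conversely, assume \eqref{eqrel}, and choose $k\in\Z^\mu$ such that its left side equals $k\cdot\lambda+\sum_i\binom{\lambda_i}2$. Put $f_{i+}=\sum_na_{i,n}t^n$ and $f_{i-}=0$. Write each $f_\kappa$ as a sum of terms $\pm t^n$. Take a based diagram with the vector $k$ which has one chord of type $\kappa$ and sign $\pm1$ for each such term, in any position. By Lemma~\ref{lem32}(iv), we can add shells around its head to make its $\ind$ equal to $n$. The resulting diagram $G$ satisfies
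$$F_{ij}(G)=f_{ij},\qquad F_{i\pm}(G)=f_{i\pm}+m_{i\pm}t$$
for some integers $m_{i\pm}$. By Lemma~\ref{lem41} and the choice of $k$, we have $\sum_i(m_{i+}+m_{i-})=0$. Hence repeated use of Lemma~\ref{lem61}(ii) makes all $m_{i\pm}$ zero. By \eqref{eqJ}, the link obtained has the required invariants.
\end{proof}

\begin{example}\label{ex72}
For each $m\in\Z$, Theorem~\ref{thm71} gives a $3$-component link $L_m$ whose $\lambda_i$ and $n$-writhes all vanish and whose linking class is represented by
$$f_{12}=f_{21}=f_{23}=f_{32}=1,\qquad f_{31}=t^m,\qquad f_{13}=t^{-m}.$$
For each pair $i<j$, the class of $(f_{ij},f_{ji})$ up to $(f,g)\mapsto(t^rf,t^{-r}g)$ is that of $(1,1)$. However, the product $f_{12}f_{23}f_{31}=t^m$ is unchanged by the action of $\Z^3$. So no two of the links $L_m$ are related by shell moves. Thus, for $\mu\ge3$, the linking class cannot be replaced by the collection of its restrictions to pairs of components.
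\end{example}

\end{document}
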